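\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\AA{{\mathcal A}}
\newcommand\BB{{\mathcal B}}
\newcommand\FF{{\mathcal F}}
\newcommand\JJ{{\mathcal J}}
\newcommand\MM{{\mathcal M}}
\newcommand\NN{{\mathcal N}}
\newcommand\CCC{{\mathbb C}}
\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\TTT{{\mathbb T}}
\newcommand\KKKK{{\mathfrak K}}
\newcommand\cc{{\mathfrak c}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand\iv{^{-1}}
\newcommand\lea{\sqsubseteq}
\newcommand\leac{\sqsubseteq_{\mathrm c}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\supt{supt}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Tr{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
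\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Complex Function Algebras and Products of Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hart and Kunen proved that $L\times S$ has the \emph{Complex
Stone-Weierstrass Property} (CSWP) when $L$ is a compact ordered space
without Cantor subsets and $S$ is compact and scattered. We show that $S$
may be any totally disconnected space with the CSWP, and that ``ordered''
may be relaxed to membership in a much larger class, which includes the
fragmentable and the Rosenthal compacta. Under PFA it includes all compacta
of countable tightness, and these then have the CSWP iff they have no
Cantor subset. The general product problem has a negative answer: in ZFC,
there is a totally disconnected compact space with the CSWP whose square
fails the CSWP.
\end{abstract}

\section{Introduction}
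\label{sec-intro}
Throughout, spaces are Hausdorff, measures are finite regular Borel
measures, and a \emph{Cantor subset} is a subspace homeomorphic to
$2^\omega$.

\begin{definition}
For compact $X$, let $C(X)=C(X,\CCC)$, with the supremum norm. Write
$\AA\lea C(X)$ when $\AA$ is a point-separating subalgebra containing the
constants, and $\AA\leac C(X)$ when it is also closed. We say that $X$ has
the \emph{CSWP} when the only $\AA\leac C(X)$ is $C(X)$ itself.
\end{definition}

Rudin proved that a space with a Cantor subset fails the CSWP \cite{RUD1},
and that a scattered space has it \cite{RUD2}. This decides the matter for
metric spaces. In general, Cantor subsets are not the only obstruction. The
CSWP fails for $\beta\mathbb N$ (Hoffman and Singer \cite{HS}) and, under
$\diamondsuit$, for a first countable space with no Cantor subset (Hart and
Kunen \cite{HK2}).

Kunen \cite{KU1} showed that they are the only obstruction for a compact
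LOTS (linearly ordered topological space). Hart and Kunen \cite{HK1}
extended this to the product of a compact LOTS with a compact scattered
space. Later, Kunen \cite{KU2} treated the compact subspaces of products of
three LOTSes, and the finite powers of the double arrow space. Both
\cite{HK1} and \cite{KU2} ask whether the CSWP is preserved by products.

We begin with the positive side. A compact space is \emph{fragmentable} iff
for some metric on it, every non-empty subset has non-empty relatively open
subsets of arbitrarily small diameter. Metric, scattered, Eberlein and
Radon--Nikod\'ym compacta are fragmentable (see \cite{NA}). A
\emph{Rosenthal compactum} is a pointwise compact set of real functions of
the first Baire class on a Polish space. Let $\KKKK$ be the least class of
compacta which contains the compact LOTSes, the fragmentable compacta and
the Rosenthal compacta, and is closed under closed subspaces, continuous
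images and countable products.

\begin{theorem}
\label{thm-main}
Let $X$ be compact, $Y\in\KKKK$, and $\pi:X\to Y$ continuous. Assume that
each $\pi\iv\{y\}$ is totally disconnected and has the CSWP. Then $X$ has
the CSWP iff $X$ has no Cantor subset.

Under the Proper Forcing Axiom (PFA), this remains true when all compacta
of countable tightness are added to the generators of $\KKKK$.
\end{theorem}

A Cantor subset of $L\times S$ has an uncountable compact metrizable
projection in one of the factors, so that factor has a Cantor subset. Hence:

\begin{corollary}
\label{cor-product}
If $L\in\KKKK$ has no Cantor subset, and $S$ is any totally disconnected
compact space with the CSWP, then $L\times S$ has the CSWP.
\end{corollary}

Theorem 1.3 of \cite{HK1} is the case where $L$ is a LOTS and $S$ is
scattered. Taking $\pi$ to be the identity gives the two results of
\cite{KU2} quoted above, and also the following, which by \cite{HK2} is
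false under $\diamondsuit$.

\begin{corollary}[PFA]
A compact space of countable tightness has the CSWP iff it has no Cantor
subset.
\end{corollary}

One would like to assume in Corollary \ref{cor-product} only that $L$ has
the CSWP. Our second main result, proved in ZFC, shows that this is
impossible, and answers the product question of \cite{HK1,KU2}.

\begin{theorem}
\label{thm-square}
There is a totally disconnected compact space $H$ such that $H$ has the
CSWP and $H\times H$ does not.
\end{theorem}

The proofs in \cite{HK1} go through \emph{removable} spaces (see Definition
\ref{def-remove}). That paper asks whether these are exactly the totally
disconnected spaces with the CSWP, and whether they are closed under
products. Theorem \ref{thm-remove} answers the first question positively,
so Theorem \ref{thm-square} answers the second negatively.

Section \ref{sec-basic} contains a localization lemma for algebras without
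idempotents. Theorem \ref{thm-main} is proved in Section \ref{sec-stable}
and Theorem \ref{thm-square} in Section \ref{sec-product}; neither of these
two sections uses the other. Section \ref{sec-conc} says what is left
undecided.

\section{Basic Techniques}
\label{sec-basic}
Let $\AA\lea C(X)$, and let $F\subseteq X$ be closed and non-empty. Then
$\|f\|_F=\sup_F|f|$, the algebra $\AA_F$ is the closure of $\AA\res F$ in
$C(F)$, and $\Sh(F)\subseteq F$ is the \v Silov boundary of $\AA_F$. When
$\AA$ is closed, we regard it also as an algebra of functions on its maximal
ideal space $\MM(\AA)\supseteq X$. We use the following known facts.

\begin{itemize}
\item[F1.] The CSWP passes to closed subspaces, and the Cantor set fails it
\cite{RUD1,KU1}.
\item[F2.] If the support $\supt(\mu)$ of every measure $\mu$ on $X$ has the
CSWP, then so does $X$. On a compact LOTS, every $\supt(\mu)$ is separable
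(\cite{HK1}, Lemmas 2.6 and 2.7).
\item[F3.] If $\AA\leac C(X)$ and $\AA\ne C(X)$, then there is a closed $F$
with $|F|>1$ such that all real-valued functions in $\AA_F$ are constant
(Bishop \cite{BI}).
\item[F4.] If $\AA\leac C(X)$, then the characteristic function of each
clopen subset of $\MM(\AA)$ is in $\AA$ (\v Silov; see \cite{GAM},
Chapter III).
\item[F5.] If $\AA\leac C(X)$, $V$ is open in $\MM(\AA)$, and $f\in\AA$,
then $\sup_V|f|$ is at most the supremum of $|f|$ over
$\partial V\cup(V\cap\Sh(X))$ (Rossi \cite{RO}; see \cite{GAM}, Chapter III).
\end{itemize}

\begin{definition}
Let $\AA\lea C(X)$. A non-empty closed $F\subseteq X$ is
\emph{$\AA$--connected} iff $\Re f(F)$ is connected for every $f\in\AA$.
Let $\PPP(\AA)$ be the family of $\AA$--connected sets with more than one
point, ordered by inclusion.
\end{definition}

\begin{lemma}
\label{lemma-basic}
Let $X$ be compact and $\AA\lea C(X)$.
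\begin{enumerate}
\item $F$ is $\AA$--connected iff the only idempotents of $\AA_F$ are $0$
and $1$.
\item A decreasing sequence of $\AA$--connected sets has $\AA$--connected
intersection.
\item If $F\in\PPP(\AA)$, then $\Sh(F)$ is in $\PPP(\AA)$, is its own
\v Silov boundary, and has no isolated points.
\item $X$ is totally disconnected and has the CSWP iff
$\PPP(\BB)=\emptyset$ for all $\BB\lea C(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), if $\Re f(F)$ is disconnected, then Runge's Theorem gives
polynomials in $f$ converging on $F$ to a non-trivial idempotent. Conversely,
if $f$ is within $1/3$ of such an idempotent, then $\Re f(F)$ is
disconnected. For (2), compactness gives
$\Re f(\bigcap_nF_n)=\bigcap_n\Re f(F_n)$.

For (3), restriction is an isometric isomorphism of $\AA_F$ onto
$\AA_{\Sh(F)}$, which gives the first two assertions. If $x$ were isolated
in $\Sh(F)$, then some $f\in\AA$ would have $f(x)=1$ and norm less than $1$
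on the rest of $\Sh(F)$. Its powers would converge on $\Sh(F)$ to a
non-trivial idempotent.

In (4), the forward direction follows from (1) and F1. For the converse, F3
gives the CSWP, and $\BB=C(X)$ gives total disconnectedness.
\end{proof}

A \emph{Cantor tree} is a family of non-empty compact sets $F_s$, for
$s\in2^{<\omega}$, such that $F_{s\cat0}$ and $F_{s\cat1}$ are disjoint
subsets of $F_s$. For $b\in2^\omega$, put $F_b=\bigcap_nF_{b\res n}$. If all
the $F_b$ are singletons, then their union is a Cantor subset.

The next lemma is the main tool for the positive results.

\begin{lemma}
\label{lemma-local}
Let $\AA\lea C(X)$ and $F\in\PPP(\AA)$. Let $U$ be an open set which meets
$\Sh(F)$, such that $U\cap F$ has no Cantor subset. Then some member of
$\PPP(\AA)$ is contained in $U\cap F$.
\end{lemma}
\begin{proof}
Passing to $\AA_F$, assume that $F=X$ and $\AA$ is closed. Then
$M=\MM(\AA)$ is connected by F4. For closed $Z\subseteq M$, let
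\[
\widehat Z=\{\varphi\in M: |f(\varphi)|\le\|f\|_Z\text{ for all }f\in\AA\}
=\MM(\AA_Z).
\]
Each point of $\widehat Z$ is represented by a probability measure on
$\Sh(Z)$. Call $(Z,O)$ \emph{good} iff $Z=\widehat Z$ is connected,
$|Z|>1$, $O$ is open in $M$, and $\emptyset\ne O\cap\Sh(Z)\subseteq X$.

\medskip\noindent\emph{Claim.} If $(Z,O)$ is good and $0<\delta<1/2$, then
there is a good $(Z',O')$ with $Z'\subseteq Z\cap O$, such that each point
of $Z'$ is represented by a probability measure on $Z$ which gives $X$ mass
at least $1-2\delta$.
\medskip

Since $Z\setminus O$ is not a boundary for $\AA_Z$, there are $h\in\AA$ and
$y\in Z$ with $h(y)=\|h\|_Z=1$ and $|h|<1/2$ on $Z\setminus O$. Put
\[
N=\{\varphi\in Z:\Re h(\varphi)\ge1-\delta\},\qquad
O'=\{\varphi\in M:\Re h(\varphi)>1-\delta\},
\]
and let $Z'$ be the component of $y$ in $N$. Then $N\subseteq O$, and the
function $e^{-h}$ shows that $\widehat N=N$. By F4, $\widehat{Z'}$ is a
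connected subset of $N$, so it equals $Z'$. Also $|Z'|>1$ by the boundary
bumping theorem, because $N$ is a closed neighborhood of $y$ in the
continuum $Z$.

By F5, applied to $\AA_Z$ and $Z\cap O'$, the closed set
$D=(N\cap\Sh(Z))\cup(N\setminus O')$ is a boundary for $\AA_N$. So each
$\varphi\in Z'$ has a representing measure on $D$. By F4 for $\AA_N$, this
measure gives mass $1$ to every clopen subset of $N$ containing $Z'$, so it
is concentrated on $Z'$. Therefore $\Sh(Z')\subseteq D$, and
$O'\cap\Sh(Z')\subseteq N\cap\Sh(Z)\subseteq X$. The function $e^h$ shows
that $O'$ meets $\Sh(Z')$. Thus $(Z',O')$ is good. Finally, if $\nu$ is a
representing measure on $\Sh(Z)$ for a point of $Z'$, then
$\int(1-\Re h)\,d\nu\le\delta$, whence $\nu(Z\setminus O)\le2\delta$. As
$O\cap\Sh(Z)\subseteq X$, the Claim follows.

We now choose good pairs $(Z_s,O_s)$ so that the $Z_s$ form a Cantor tree.
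For the root, apply the Claim to $(M,O)$, where $O\cap X=U$. Given
$(Z_s,O_s)$, Lemma \ref{lemma-basic}(3) provides two disjoint open subsets
of $O_s$ meeting $\Sh(Z_s)$. Apply the Claim to $Z_s$ with each of them,
using $\delta=2^{-|s|-2}$.

Let $b\in2^\omega$ and $\varphi\in Z_b$. For each $n$, the point $\varphi$
has a representing measure on $Z_{b\res n}$ giving $X$ mass at least
$1-2^{-n-1}$. A weak$^*$ cluster point of these represents $\varphi$ and is
concentrated on $F_b:=Z_b\cap X$. Hence $F_b\ne\emptyset$, and $\AA_{F_b}$
is isomorphic to $\AA_{Z_b}$. Since $Z_b$ is connected, $F_b$ is
$\AA$--connected. The sets $Z_s\cap X$ form a Cantor tree inside $U$, so
some $F_b$ has more than one point.
\end{proof}

\begin{definition}[\cite{HK1}]
\label{def-remove}
A compact $H$ is \emph{removable} iff the following holds. Whenever
$\AA\leac C(X)$ has no non-trivial idempotents, and $U\subsetneq X$ is an
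open set whose closure embeds in $H$, the \v Silov boundary of $\AA$
misses $U$.
\end{definition}

\begin{theorem}
\label{thm-remove}
A compact space is removable iff it is totally disconnected and has the
CSWP.
\end{theorem}
\begin{proof}
The forward direction is Lemma 2.12 of \cite{HK1}. For the converse, let
$X,U,\AA$ be as in the definition, and suppose that $U$ meets $\Sh(X)$. Then
$|X|>1$, so $X\in\PPP(\AA)$. By F1, $\overline U$ has the CSWP and has no
Cantor subset. Lemma \ref{lemma-local} gives a member of
$\PPP(\AA\res\overline U)$, contrary to Lemma \ref{lemma-basic}(4).
\end{proof}

\begin{corollary}
\label{cor-union}
If the compact $X$ is the union of closed removable subspaces $X_n$, for
$n\in\omega$, then $X$ is removable.
\end{corollary}
\begin{proof}
Otherwise there are $\AA\lea C(X)$ and $F\in\PPP(\AA)$ with $F=\Sh(F)$. By
the Baire Category Theorem, some $X_n$ has non-empty interior in $F$. By
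Lemma \ref{lemma-local}, $\PPP(\AA\res X_n)\ne\emptyset$, which is
impossible.
\end{proof}

A non-empty poset is \emph{totally proper} iff it is proper and every
countable intersection of dense open sets is dense. Hart and Kunen
\cite{HK3} showed that the infinite subcontinua of a continuum without
Cantor subsets form such a poset. That is the case $\AA=C(X)$ of the next
lemma, and Lemma \ref{lemma-local} lets us follow their proof.

\begin{lemma}
\label{lemma-proper}
If $X$ has no Cantor subset, $\AA\lea C(X)$, and $\PPP(\AA)\ne\emptyset$,
then $\PPP(\AA)$ is totally proper.
\end{lemma}
\begin{proof}
By Lemmas \ref{lemma-basic}(3) and \ref{lemma-local}, each member of
$\PPP(\AA)$ contains two disjoint members. Let $M\prec H(\kappa)$ be
countable, with $\kappa$ large and $\PPP(\AA)\in M$, and let
$F\in\PPP(\AA)\cap M$. List the dense open sets in $M$ as $D_n$. Build a
Cantor tree inside $F$ with $F_s\in D_{|s|}\cap M$. Some $F_b$ has more than
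one point, so $F_b\in\PPP(\AA)$ by Lemma \ref{lemma-basic}(2). It lies below
a member of each $D_n\cap M$, which proves both assertions.
\end{proof}

\section{Stable Spaces}
\label{sec-stable}
The property of $Y$ needed for Theorem \ref{thm-main} is, informally, that
totally proper forcing adds no new points to it.

\begin{definition}
A \emph{system} in the compact space $Y$ over a poset $\PPP$ is a family of
non-empty closed sets $F_p\subseteq Y$, for $p\in\PPP$, with
$F_q\subseteq F_p$ whenever $q\le p$. It is \emph{sharp} iff for every open
$W$ meeting $F_p$, there is a $q\le p$ with $F_q\subseteq W$. The space $Y$
is \emph{stable} iff every sharp system in $Y$ over a totally proper poset
contains a singleton.
\end{definition}

\begin{lemma}
\label{lemma-sharp}
\begin{enumerate}
\item For every system $(F_p)$ there is a sharp system $(F'_p)$ with each
$F'_p\subseteq F_p$.
\item In a sharp system, if $y\in F_q$ for all $q\le p$, then $F_p=\{y\}$.
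\item Stability is preserved by closed subspaces, continuous images and
countable products.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $(F'_p)$ minimal, using Zorn's Lemma and compactness. If no
$q\le p$ has $F'_q\subseteq W$, then removing $W$ from $F'_q$ for all
$q\le p$ leaves a system. By minimality, $W$ misses $F'_p$. For (2), consider
$W=Y\setminus\{y\}$.

In (3), closed subspaces are trivial. Suppose that $g$ maps a stable space
onto $Y$, and $(F_p)$ is a sharp system in $Y$ over a totally proper poset.
Apply (1) to $(g\iv(F_p))$, and find $p$ with $F'_p=\{x\}$. Then
$g(x)\in F_q$ for all $q\le p$, so (2) applies. For products, the projection
of a sharp system to any factor is sharp. Applying stability below each
condition, we see that the $p$ for which $F_p$ projects to a single point in
the $n^{\rm th}$ factor form a dense open set. Take $p$ in all these sets.
\end{proof}

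The argument for Rosenthal compacta below is in the spirit of Bourgain
\cite{BO}; see Todor\v cevi\'c \cite{TO} for these spaces in forcing
extensions.

\begin{lemma}
\label{lemma-examples}
Fragmentable compacta, separable compact LOTSes, and Rosenthal compacta are
stable.
\end{lemma}
\begin{proof}
Fix a sharp system $(F_p)$ in $Y$ over a totally proper poset.

If $Y$ is fragmentable, then for each $n$, the $p$ with $\diam F_p<2^{-n}$
in the fragmenting metric form a dense open set. Take $p$ in all of them.

If $Y$ is a separable LOTS, take $p$ so that for every $d$ in a countable
dense set, $F_p$ is contained in one of $(\leftarrow,d)$, $\{d\}$,
$(d,\rightarrow)$. Then $|F_p|\le2$, and sharpness gives a singleton.

Now let $Y$ consist of functions of the first Baire class on a Polish space
$P$, and fix a countable base for $P$. Fix rationals $a<b$, and put
\[
N_p=\{t\in P: f(t)<a\text{ and }g(t)>b\text{ for some }f,g\in F_p\}.
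\]
It is enough to show that $N_p=\emptyset$ for a dense set of $p$, since we
can then arrange this for all $a<b$ at once. Densely many $p$ have the
property that each basic open set meeting $N_p$ meets $N_q$ for all
$q\le p$. Take such a $p$, and suppose that $L=\overline{N_p}$ is non-empty.
If $B$ is a basic set meeting $L$, then two applications of sharpness show
that for densely many $q\le p$, there are $t,t'\in B\cap L$ with $f(t)<a$
and $f(t')>b$ for all $f\in F_q$. Take one $q$ which works for all such $B$,
and let $f\in F_q$. Then $f\res L$ has no point of continuity, contradicting
Baire's Theorem.
\end{proof}

The next proof uses the known method of forcing a free sequence through a
countably compact space, with models as side conditions and traces of a
maximal filter; see \cite{BDH}, \S4, and the references there.

\begin{lemma}[PFA]
\label{lemma-pfa}
Every compact $Y$ of countable tightness is stable.
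\end{lemma}
\begin{proof}
Suppose that $(F_p)$ is a sharp system without singletons over a totally
proper $\PPP$. We shall find points $y_\alpha$, open sets $W_\alpha$ and
closed sets $E_\alpha$, for $\alpha<\omega_1$, with
\[
\overline{W_\alpha}\cap E_\alpha=\emptyset,\qquad
y_\beta\in W_\alpha\ \ (\beta\le\alpha),\qquad
y_\beta\in E_\alpha\ \ (\beta>\alpha). \tag{$*$}
\]
A complete accumulation point of the $y_\beta$ then lies in every
$E_\alpha$, so it is not in the closure of countably many $y_\beta$. This
contradicts countable tightness.

Let $G$ be $\PPP$--generic, and work in $V[G]$. Keep the same set $Y$, with
the old open sets as a base. It is countably compact, since no
$\omega$--sequences were added. By a \emph{pair} we mean $(W,E)$, where $W$
is an old open set, $E=F_p$ for some $p\in G$, and
$\overline W\cap E=\emptyset$. Lemma \ref{lemma-sharp}(2) and genericity
give $\bigcap_{p\in G}F_p=\emptyset$. So every finite subset of $Y$ lies in
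$W$ for some pair $(W,E)$.

For $A\subseteq Y$, let $A^\sim$ be the union of the closures of the
countable subsets of $A$; then $A^{\sim\sim}=A^\sim$. Extend
$\{F_p:p\in G\}$ to a maximal centered family $\FF$ of sets satisfying
$F=F^\sim$. Call $A$ \emph{large} iff it meets every member of $\FF$. Fix a
large regular $\kappa$. A \emph{model} is a countable $M\prec H(\kappa)$
having the space $Y$, the set of pairs, and $\FF$ as elements. Put
\[
\Tr(M)=\bigcap\{\overline{F\cap M}:F\in\FF\cap M\}.
\]
This set is non-empty by countable compactness, and it lies inside each
$F\in\FF\cap M$. For $A\subseteq Y$ with $A\in M$, we have:
\begin{itemize}
\item[(i)] If $A$ meets $\Tr(M)$, then $A$ is large.
\item[(ii)] If $A$ is large, then $\Tr(M)\subseteq\overline{A\cap M}$.
\end{itemize}
Here (i) is by elementarity. For (ii), maximality gives
$A^\sim\in\FF\cap M$, and elementarity gives
$A^\sim\cap M\subseteq\overline{A\cap M}$.

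Let $\QQQ$ consist of the finite sets $\{(M_i,y_i,W_i,E_i):i<n\}$ in which
$M_i$ is a model, $y_i\in\Tr(M_i)$, $(W_i,E_i)$ is a pair, $y_j\in W_i$ for
$j\le i$, and each quadruple belongs to the next model. Order $\QQQ$ by
reverse inclusion. A condition belonging to a model $M$ can always be
extended by a quadruple whose model is $M$.

To see that $\QQQ$ is proper, let $M^*$ be a countable elementary submodel
of a much larger $H(\kappa^*)$ containing these objects, and let
$M=M^*\cap H(\kappa)$. It suffices to show that if $D\in M^*$ is dense and
$M$ occurs in $r\in D$, then $r$ is compatible with a member of $D\cap M^*$.
List $r\setminus M$ in increasing order as $(M_i,w_i)$, for $i<n$, where
$w_i=(y_i,W_i,E_i)$ and $M_0=M$. Let $T_n$ be the set of sequences
$(w'_i)_{i<n}$ such that for some models $M'_i$, placing the $(M'_i,w'_i)$
in order above $r\cap M$ yields a member of $D$. For $k=n-1,\dots,0$ and
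sequences $s$ of length $k$, put
\[
A_s=\{y:s\cat(y,W,E)\in T_{k+1}\text{ for some }W,E\},\qquad
T_k=\{s:A_s\text{ is large}\}.
\]
All the $T_k$ belong to $M$. Downward induction, using (i) for $M_k$, shows
that $(w_i)_{i<k}\in T_k$. In particular, the empty sequence is in $T_0$.
Now $O=\bigcap_{i<n}W_i$ is a neighborhood of $y_0\in\Tr(M)$. Using (ii)
$n$ times, we obtain a sequence in $T_n\cap M$ all of whose points lie in
$O$. By elementarity, it comes from some $r'\in D\cap M$. Then $r\cup r'$
is a condition, as required.

A $\QQQ$--generic filter yields an $\omega_1$--chain of quadruples. Their
triples $(y_\alpha,W_\alpha,E_\alpha)$ each lie in $V$ and satisfy $(*)$;
the last clause holds because $E_\alpha\in\FF\cap M_\beta$. Back in $V$,
apply PFA to the proper poset $\PPP*\dot\QQQ$ and the dense sets deciding
these triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
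Consider the class of compacta on which every measure has stable support.
It contains the generators of $\KKKK$, by F2 and Lemmas
\ref{lemma-sharp}(3) and \ref{lemma-examples}. Under PFA it contains the
compacta of countable tightness, by Lemma \ref{lemma-pfa}. It is closed
under the three operations by Lemma \ref{lemma-sharp}(3). Indeed, the
support of a positive measure on a product lies in the product of the
supports of its marginals; and a positive measure on a continuous image
lifts to a positive measure whose support maps onto the original support.
So $Y$ is in this class.

One direction of the theorem is F1. For the other, assume that $X$ has no
Cantor subset. By F2, we may assume that $X=\supt(\mu)$ with $\mu\ge0$.
Then $\pi(X)=\supt(\pi_*\mu)$ is stable. Suppose that
$\PPP(\AA)\ne\emptyset$ for some $\AA\lea C(X)$. This poset is totally
proper by Lemma \ref{lemma-proper}. Shrinking the system $F\mapsto\pi(F)$ to
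a sharp one, we find $F\in\PPP(\AA)$ and $y\in Y$ such that every member of
$\PPP(\AA)$ inside $F$ meets $\pi\iv\{y\}$. By Lemma \ref{lemma-local},
$\Sh(F)\subseteq\pi\iv\{y\}$. But $\Sh(F)\in\PPP(\AA)$, which contradicts
Lemma \ref{lemma-basic}(4) for this fiber. So $\PPP(\AA)$ is always empty,
and $X$ has the CSWP.
\end{proof}

\section{A Product Without the CSWP}
\label{sec-product}
We shall build a space $X$ which fails the CSWP, together with two quotients
$H_0,H_1$ which have it, so that $X$ embeds in $H_0\times H_1$. The space
$X$ is an inverse limit of length $\cc=2^{\aleph_0}$ in which one point is
expanded at each step; this is the method of Fedorchuk \cite{FE}, used also
in \cite{HK2,HK3}. Each new fiber contains a copy of a countable subset $S$
of the unit disc. Given a proper algebra on $H_i$, some step will force all
its functions to be harmonic on that copy of $S$. Since $H_i$ collapses a
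convergent sequence in $S$, the algebra cannot separate points.

\subsection*{The fiber}
Let
\[
S_0=\{\tfrac12\}\cup\{\tfrac12+2^{-n}:n\ge2\},\qquad S_1=-S_0,\qquad
S=S_0\cup S_1\cup\{0\}.
\]
Let $\Delta\supseteq S$ be the set of points of the open unit disc with
rational coordinates, and let $\gamma_a(w)=(w+a)/(1+\bar aw)$. The
$\gamma_a$, for $a\in\Delta$, and the rotations by roots of unity generate a
countable group acting on the circle $\TTT$. Split each point in the orbit
of $1$ into a left and a right copy. The result is a Cantor set $K$ mapping
onto $\TTT$. The group action and normalized arc length both lift to $K$.

Let $Q=K^\omega$, with the product measure $m$ and the shift map $\sigma$.
Let $z_j:Q\to\TTT$ be coordinate $j$ followed by the map $K\to\TTT$. For
$a\in\Delta$, let $\Psi_a:Q\to Q$ apply $\gamma_a$ to coordinate $0$ and fix
the other coordinates. The measure $\rho_a=(\Psi_a)_*m$ is given by the
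Poisson kernel:
\begin{equation}
\label{eq-poisson}
d\rho_a=\frac{1-|a|^2}{|z_0-a|^2}\,dm .
\end{equation}
Let $R_n$ be the finite group which rotates each of the first $n$
coordinates by an arbitrary $n^{\rm th}$ root of unity, and let
$R=\bigcup_{n\ge1}R_n$. Our fiber is the disjoint sum $C=Q\oplus S$.

Let $\JJ_j\subseteq C(Q)$ be the closed linear span of the functions
$u\,z_j^k$, where $k\ge1$ and $u\in C(Q)$ depends only on the coordinates
below $j$. Put $\JJ=\bigcup_j\JJ_j$. Let $\NN_0$ consist of those
$f\in L^\infty(m)$ which lie in the $L^2$--closed span of the monomials
$z_0^{k_0}\cdots z_j^{k_j}$ with $j\ge0$, integer exponents, and $k_j>0$.
These are analytic functions in the sense of Helson and Lowdenslager
\cite{HL}, also familiar as Hardy martingales.

\begin{lemma}
\label{lemma-fiber}
Let $a\in\Delta$ and $r\in R$.
\begin{enumerate}
\item $\NN_0$ is an algebra which contains $\JJ$ and is closed under bounded
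a.e.\ limits. Its members have integral $0$.
\item $z_0\circ\Psi_a\circ r-a\in\JJ_0$. If $j\ge1$ and $f\in\JJ_j$, then
$f\circ\Psi_a\circ r\in\JJ_j$.
\item If $f\in\JJ_i$, and the clopen $V\subseteq Q$ depends only on the
coordinates below $j$, then $\chi_V\cdot(f\circ\sigma^j)\in\JJ_{i+j}$.
\item For $u\in C(Q)$, the average of $u\circ r'$ over $r'\in R_n$ converges
uniformly to $\int u\,dm$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the monomials in the $z_j^{\pm1}$ form an orthonormal basis of
$L^2(m)$, and the exponent sequences whose last non-zero entry is positive
are closed under addition. Also, a function of the first $j$ coordinates has
an expansion involving only $z_0,\dots,z_{j-1}$. The first part of (2) comes
from the power series of $\gamma_a$. The rest of (2), and (3), are clear on
the spanning functions. For (4), it is enough to consider characteristic
functions of finite products of clopen arcs, where the error is $O(1/n)$.
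\end{proof}

\subsection*{The inverse system}
We define compact $X_\alpha\subseteq C^\alpha$ for $1\le\alpha\le\cc$. Let
$X_1=Q$, and take inverse limits at limit ordinals. At stage $\alpha$, we
shall choose a $G_\delta$ point $p_\alpha\in X_\alpha$ and a continuous
$\theta_\alpha:X_\alpha\setminus\{p_\alpha\}\to C$, and set
\[
X_{\alpha+1}=(\{p_\alpha\}\times C)\ \cup\
\{(x,\theta_\alpha(x)):x\ne p_\alpha\}.
\]
All the projections are onto, and we identify functions and clopen sets on
$X_\alpha$ with their pullbacks to later stages. Let $p_0$ be the empty
sequence.

Recall that a continuous real function on a compact subspace of a product
depends on countably many coordinates. Embed $C$ in the real line, and take
a continuous $d\ge0$ on $X_\beta$ which vanishes exactly at $p_\beta$. Both
$d$ and $d\,\theta_\beta$ (extended by $0$) are continuous, so they depend
only on a countable $I_\beta\subseteq\beta$. Consequently, for points $x,y$
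at any later stage:
\begin{quote}
$(\dagger)$\quad If $x\res I_\beta=y\res I_\beta$, and either
$x(\beta)\ne y(\beta)$ or $x\res\beta=p_\beta$, then
$x\res\beta=y\res\beta=p_\beta$.
\end{quote}
Call $I$ \emph{full} iff it is countable, $0\in I$, and
$I_\beta\subseteq I$ for all non-zero $\beta\in I$. Every countable subset
of $\alpha$ lies in a full subset of $\alpha$.

\begin{lemma}
\label{lemma-coord}
\begin{enumerate}
\item If $f\in C(X_\alpha)$ and $\beta<\alpha$, then for all but countably
many $c$, $f$ is constant on
$\{x\in X_\alpha:x\res\beta=p_\beta,\ x(\beta)=c\}$.
\item If $I\subseteq\alpha$ is full, then at most $|\alpha|$ points of
$X_\alpha\res I$ have more than one preimage in $X_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $f$ depend only on the full set $I$. Suppose that $x,y$ lie in
the set in question and $f(x)\ne f(y)$. The least $\xi\in I$ with
$x(\xi)\ne y(\xi)$ exceeds $\beta$, and $x\res\xi=p_\xi$ by $(\dagger)$. So
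$c$ is one of the countably many values $p_\xi(\beta)$ with $\xi\in I$.

For (2), suppose that $x\ne y$ agree on $I$ and first differ at $\beta$.
Then $\beta\notin I$ and $x\res\beta=p_\beta$. We show that $\beta$
determines $x\res I$. Let $x',y'$ be another such pair with the same
$\beta$, and suppose that $\xi\in I$ is least with $x(\xi)\ne x'(\xi)$. Then
$\xi>\beta$, and $(\dagger)$ gives $x\res\xi=p_\xi$. Applying $(\dagger)$ to
$x,y$ gives $y\res\xi=p_\xi$ as well, contradicting $x(\beta)\ne y(\beta)$.
\end{proof}

By (1) with $\beta=0$, the formula $f^\flat(x(0))=f(x)$ defines a function
$f^\flat$ on a co-countable subset of $Q$. By compactness, $f^\flat$ is
continuous there. Thus $f\mapsto f^\flat$ is a contractive homomorphism into
$L^\infty(m)$, unaffected by pulling $f$ back. Put
\[
\NN_\alpha=\{f\in C(X_\alpha):f^\flat\in\NN_0\}\qquad(1\le\alpha\le\cc).
\]
For $1\le\beta<\alpha$, let
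$T_\beta=\{x\in X_\alpha:x\res\beta=p_\beta,\ x(\beta)\in S\}$. The points
of these sets are called \emph{terminal}. They will never be expanded.

\begin{definition}
A \emph{cell} in $X_\alpha$ is a continuous map $\tau:U\to Q$, with $U$
clopen in $X_\alpha$, such that:
\begin{itemize}
\item[(a)] Each $T_\beta$ either misses $U$, or lies in $U$ and has $\tau$
constant on it.
\item[(b)] $[f\circ\tau]\in\NN_\alpha$ for all $f\in\JJ$, where brackets
denote extension by $0$.
\end{itemize}
\end{definition}

Cells pull back to cells at later stages. By Lemma \ref{lemma-fiber}(3), if
$\tau$ is a cell and the clopen $V\subseteq Q$ depends only on the
coordinates below $j$, then $\sigma^j\circ\tau$, restricted to $\tau\iv(V)$,
is a cell. We shall maintain:
\begin{itemize}
\item[R1.] Any two points of $T_\beta$ agree outside coordinate $\beta$.
\item[R2.] Each non-terminal point of $X_\alpha$ has a local base consisting
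of domains of cells.
\item[R3.] $\NN_\alpha$ separates the points of $X_\alpha$.
\end{itemize}
If $\tau$ is a cell with domain $U$, then $[z_0\circ\tau]$ has modulus
$\chi_U$. So R2 already separates a non-terminal point from every other
point. The requirements hold for $X_1$, where the identity is a cell, and
they clearly persist at limits. The next lemma handles successors.

\begin{lemma}
\label{lemma-step}
Assume R1--R3 for $X_\alpha$, and let $p$ be a non-terminal $G_\delta$
point. Let $W_k$, for $k\in\omega$, be clopen sets omitting $p$, such that
each neighborhood of $p$ contains all but finitely many $W_k$. Let
$\tau_k:U_k\to Q$ be cells with $U_k\subseteq W_k$. Then we may put
$p_\alpha=p$ and choose $\theta_\alpha$ so that R1--R3 hold for
$X_{\alpha+1}$, and so that for each $(a,r)\in S\times R$, there are
infinitely many $k$ with
\begin{equation}
\label{eq-pattern}
\theta_\alpha=\Psi_a\circ r\circ\tau_k\ \text{ on }U_k,\qquad
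\theta_\alpha=a\ \text{ on }W_k\setminus U_k .
\end{equation}
\end{lemma}
\begin{proof}
List $S\times R$ as $(a_n,r_n)$, with each pair occurring infinitely often,
and fix a countable local base at $p$. We construct decreasing clopen
neighborhoods $O_n$ of $p$ and continuous maps $\phi_n:X_\alpha\to C$, such
that $\phi_n=a_n$ on $O_n$ and $\phi_{n+1}=\phi_n$ outside $O_n$. Start with
$O_0=X_\alpha$ and $\phi_0=a_0$.

At step $n$, choose $k$, larger than those used before, with
$W_k\subseteq O_n$. By R2, choose a cell $\tau:U\to Q$ with
$p\in U\subseteq O_n\setminus W_k$ and with $U$ inside the $n^{\rm th}$
basic neighborhood of $p$. Choose $c$ with $|c|<1$ so that the function
$g=\gamma_{a_n}(c\,z_0)$ on $Q$ satisfies $g(\tau(p))=a_{n+1}$. Note that
$g-a_n\in\JJ_0$. Partition $Q$ into clopen sets $V_0,\dots,V_\ell$ depending
only on coordinate $0$, and choose $b_i\in\Delta$, so that
\[
\tau(p)\in V_0,\qquad b_0=a_{n+1},\qquad |g-b_i|<2^{-n}\text{ on }V_i .
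\]
Put $O_{n+1}=\tau\iv(V_0)$. For $1\le i\le\ell$, let $\eta_i$ be the cell
$\sigma\circ\tau$ restricted to $\tau\iv(V_i)$. Define
\[
\phi_{n+1}=\begin{cases}
\Psi_{a_n}\circ r_n\circ\tau_k&\text{on }U_k,\\
\Psi_{b_i}\circ\eta_i&\text{on }\tau\iv(V_i),\ 1\le i\le\ell,\\
a_{n+1}&\text{on }O_{n+1},\\
\phi_n&\text{elsewhere.}
\end{cases}
\]
The $O_n$ form a base at $p$. Let $\theta_\alpha$ equal $\phi_n$ outside
$O_n$, for each $n$. It is continuous, and (\ref{eq-pattern}) holds with
$(a,r)=(a_n,r_n)$ for the $k$ chosen at step $n$. By clause (a) for cells
and induction, $\chi_{O_n}$ and $\phi_n$ are constant on every $T_\beta$
with $\beta<\alpha$. Hence so is $\theta_\alpha$, and R1 is preserved.

For R2, only the points $(p,y)$ with $y\in Q$ need attention. Let
$f\in\JJ_j$ with $j\ge1$, extended by $0$ on $S$, and consider the
continuous function $(x,y)\mapsto\chi_{O_n}(x)f(y)$ on $X_{\alpha+1}$.
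Outside $\{p\}\times C$, it is a countable sum of disjointly supported
functions $[f\circ\Psi_b\circ r\circ\eta]$, where $b\in\Delta$, $r\in R$,
and $\eta$ is a cell in $X_\alpha$. These lie in $\NN_\alpha$ by Lemma
\ref{lemma-fiber}(2). Since $\{p\}\times C$ lies over a single point of
$X_1$, Lemma \ref{lemma-fiber}(1) puts our function in $\NN_{\alpha+1}$. It
follows from Lemma \ref{lemma-fiber}(3) that whenever $j\ge1$ and the clopen
$V\subseteq Q$ depends only on the coordinates below $j$, the map
$(x,y)\mapsto\sigma^j(y)$ on $X_{\alpha+1}\cap(O_n\times V)$ satisfies (b).
It satisfies (a) by the previous paragraph, and because its domain misses
$T_\alpha$. These cells give R2.

For R3, it remains to separate the points of $\{p\}\times S$. Define
$\zeta:C\to\CCC$ by $\zeta=z_0$ on $Q$ and $\zeta(a)=a$ on $S$. With the
notation of step $n$, put $e_n=[(g-\sum_ib_i\chi_{V_i})\circ\tau]$, so that
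$\|e_n\|\le2^{-n}$. Then
\begin{align*}
\zeta\circ\phi_{n+1}-\zeta\circ\phi_n+e_n
={}&[(z_0\circ\Psi_{a_n}\circ r_n-a_n)\circ\tau_k]+[(g-a_n)\circ\tau]\\
&+\sum_{i=1}^{\ell}[(z_0\circ\Psi_{b_i}-b_i)\circ\eta_i],
\end{align*}
and the right side is in $\NN_\alpha$. Let $e=\sum_ne_n\in C(X_\alpha)$.
Outside $\{p\}\times C$, the continuous function
$(x,y)\mapsto\zeta(y)-a_0+e(x)$ on $X_{\alpha+1}$ is the bounded pointwise
limit of the functions $\zeta\circ\phi_n-a_0+\sum_{i<n}e_i\in\NN_\alpha$.
So it belongs to $\NN_{\alpha+1}$, and it is one-to-one on $\{p\}\times S$.
\end{proof}

We now specify the choices. A \emph{task} on $X_\beta$ is a sequence
$(W_k,\tau_k,\lambda_k,\nu_k)_{k\in\omega}$, where $W_k$ is clopen in
$X_\beta$, $\tau_k$ is a cell with domain inside $W_k$, and
$\lambda_k,\nu_k$ are complex measures on $Q$ of norm at most $1$. There are
$\cc$ tasks on each $X_\beta$. By the usual bookkeeping, we consider one task
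at each stage, so that for $\beta<\cc$, every task on $X_\beta$ is
considered at some stage $\alpha$ with $\beta\le\alpha<\cc$.

Call the task \emph{active} at $\alpha$ iff some point $p\in X_\alpha$ and
some subsequence of the task satisfy the hypotheses of Lemma
\ref{lemma-step}. In that case, thin the subsequence so that $\lambda_k$ and
$\nu_k$ converge weak$^*$ along it, and then apply the lemma. Otherwise,
apply the lemma with all $W_k$ empty and any non-terminal $G_\delta$ point.
Such a point exists by Lemma \ref{lemma-coord}(2) with $I=\{0\}$, since R1
implies that $X_\alpha$ has fewer than $\cc$ terminal points.

\subsection*{The two quotients}
Let $X=X_\cc$. For $i=0,1$, the set $S_i$ is clopen in $C$. Let
$q_i:X\to C^\cc$ be the continuous map which replaces every coordinate lying
in $S_i$ by $(-1)^i/2$ and leaves the other coordinates unchanged. Put
$H_i=q_i(X)$. These spaces are compact and totally disconnected.

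\begin{lemma}
\label{lemma-fails}
$X$ and $H_0\times H_1$ fail the CSWP.
\end{lemma}
\begin{proof}
By R3, $\CCC+\NN_\cc\lea C(X)$. The bounded functional
$f\mapsto\int f^\flat z_0\,dm$ vanishes on this algebra, but not on
$x\mapsto\overline{z_0(x(0))}$. So $X$ fails the CSWP. Since
$S_0\cap S_1=\emptyset$, the map $(q_0,q_1)$ embeds $X$ in $H_0\times H_1$,
and F1 applies.
\end{proof}

\begin{lemma}
\label{lemma-holds}
Each $H_i$ has the CSWP.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lemma-basic}, there are $\AA\lea C(H_i)$ and a
perfect $F\in\PPP(\AA)$ with $F=\Sh(F)$. Let $\BB=\{f\circ q_i:f\in\AA\}$,
and let $E\subseteq X$ be a minimal closed set with $q_i(E)=F$. Then $E$ is
perfect, $\Re f(E)$ is connected for all $f\in\BB$, and no proper closed
subset of $E$ is a boundary for $\BB\res E$.

\medskip\noindent\emph{Step 1.} If $W$ is a clopen set meeting $E$ and
$0<\varepsilon<1$, then there are a cell $\tau:U\to Q$ coming from some stage
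$\beta<\cc$, with $U\subseteq W$, and a measure $\mu$ on $X$ annihilating
$\BB$, such that
\[
\|\mu\|\le1,\qquad|\mu|(X\setminus W)\le\varepsilon,\qquad|\mu(U)|\ge1/4 .
\]

Choose $h\in\BB$ and $y\in E\cap W$ with $h(y)=\|h\|_E=1$ and
$|h|\le\varepsilon$ on $E\setminus W$. Choose a clopen $O$ with
$y\in O\subseteq W$, $E\not\subseteq O$, and $|h-1|\le1/4$ on $O$. Since
$E\cap O$ is perfect, some function in $C(X)$ maps it onto $[0,1]$. As
$\operatorname{cf}(\cc)>\omega$, this function and $O$ both come from some
$X_\beta$ with $\beta<\cc$. The projection of $E\cap O$ to $X_\beta$ then
has at least $\cc$ points, so it has a non-terminal one. By R2, there is a
cell whose domain $U\subseteq O$ meets $E$.

For $f\in\BB$, connectedness of $\Re f(E)$ gives $\|\chi_U-f\|_E\ge1/2$. By
the Hahn--Banach Theorem, some measure $\mu'$ on $E$ of norm $1$ annihilates
$\BB$ and has $|\mu'(U)|\ge1/2$. Take $\mu=h\mu'$.

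\medskip\noindent\emph{Step 2.} We produce an active task. Choose a full $I$
such that $E\res I$ is uncountable. List the clopen subsets of $X$ which
depend only on $I$ and meet $E$ as $W_k$, each occurring infinitely often.
Step 1, with $\varepsilon=2^{-k-1}$, gives $\tau_k:U_k\to Q$ and $\mu_k$. Put
\[
\lambda_k=(\tau_k)_*(\mu_k\res U_k),\qquad
\nu_k=(\tau_k)_*(|\mu_k|\res U_k).
\]
These form a task on some $X_\beta$ with $I\subseteq\beta<\cc$. Say that it
is considered at stage $\alpha$. The compact metric space $E\res I$ has
$\cc$ non-isolated points. By Lemma \ref{lemma-coord}(2) and R1, one of them
has a unique preimage $p$ in $X_\alpha$, with $p$ non-terminal. The preimages
of the neighborhoods of $p\res I$ form a base at $p$. Thus $p$ is a
$G_\delta$ point, and some subsequence of the $W_k$ omits $p$ and converges
to $p$. So the task is active.

From now on, $k$ ranges over the subsequence actually used at stage
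$\alpha$. Along it, $\lambda_k\to\lambda$ and $\nu_k\to\nu$, where
$|\lambda(Q)|\ge1/4$, $\nu\ge0$, and $\nu(Q)\le1$.

\medskip\noindent\emph{Step 3.} Let
$P=\{x\in X:x\res\alpha=p_\alpha\}$, and let $\pi:X\to C$ be coordinate
$\alpha$. By R1, for $a\in S$ the set $P\cap\pi\iv\{a\}$ is a single point
$t_a$. Fix $f\in\BB$. By Lemma \ref{lemma-coord}(1), the formula
$\tilde f(\pi(x))=f(x)$, for $x\in P$, defines a bounded function $\tilde f$
on all of $C$ except a countable subset of $Q$. By compactness, it is
continuous on its domain. We claim that
\begin{equation}
\label{eq-harmonic}
f(t_a)=\int\tilde f\,d\rho_a\qquad(a\in S).
\end{equation}

Fix $a\in S$ and $\varepsilon>0$. Given a finite clopen partition of $C$,
define step functions $u,v$ as follows. On a piece $V$, let $u$ be one of the
values of $f$ on $P\cap\pi\iv(V)$, and let
$v=\varepsilon/2+\diam f(P\cap\pi\iv(V))$. As the mesh tends to $0$, $v$
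tends boundedly to $\varepsilon/2$ on the domain of $\tilde f$. Since
$\rho_a$ has no atoms, we may fix a partition for which
$\int v\,d\rho_a<\varepsilon$ and $v(a)<\varepsilon$. The strict inequality
$|f-u\circ\pi|<v\circ\pi$ holds on $P$, and therefore on $W_k$ for all
large $k$.

Fix $r\in R$, and let $k\to\infty$ through the indices satisfying
(\ref{eq-pattern}). Since $\mu_k$ annihilates the constants,
\[
\int u\circ\pi\,d\mu_k=\int(u\circ\Psi_a\circ r-u(a))\,d\lambda_k+o(1).
\]
Since $\mu_k$ annihilates $f$,
\[
\Bigl|\int u\circ\pi\,d\mu_k\Bigr|\le
\int v\circ\Psi_a\circ r\,d\nu_k+v(a)+o(1).
\]
In the limit we obtain, for every $r\in R$,
\[
\Bigl|\int(u\circ\Psi_a\circ r-u(a))\,d\lambda\Bigr|\le
\int v\circ\Psi_a\circ r\,d\nu+v(a).
\]
Average over $r\in R_n$, and let $n\to\infty$. By Lemma
\ref{lemma-fiber}(4),
\[
\frac14\,\Bigl|\int u\,d\rho_a-u(a)\Bigr|\le\int v\,d\rho_a+v(a)
<2\varepsilon .
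\]
As $|\tilde f-u|\le v$, the two sides of (\ref{eq-harmonic}) differ by less
than $10\varepsilon$. This proves the claim.

By (\ref{eq-poisson}), the right side of (\ref{eq-harmonic}) extends to a
harmonic function of $a$ on the open disc, which is real-analytic on
$(-1,1)$. By R1, the points $t_a$ with $a\in S_i$ all have the same image
under $q_i$. So this function is constant on $S_i$, and hence on $(-1,1)$.
Thus $f(t_0)=f(t_a)$ for all $a\in S_i$ and all $f\in\BB$. But
$q_i(t_0)\ne q_i(t_a)$, so $\AA$ does not separate points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-square}]
Let $H=H_0\oplus H_1$. It has the CSWP by Lemma \ref{lemma-holds}, Theorem
\ref{thm-remove} and Corollary \ref{cor-union}. Its square contains
$H_0\times H_1$, so Lemma \ref{lemma-fails} and F1 apply.
\end{proof}

\section{Remarks and Questions}
\label{sec-conc}
The example also shows that in Theorem \ref{thm-main}, ``$Y\in\KKKK$''
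cannot be replaced by ``$Y$ is removable'', even when the fibers are
countable. By R1, the fibers of $q_0:X\to H_0$ are points and convergent
sequences. The space $X$ has no Cantor subset, since it embeds in
$H_0\times H_1$, and yet it fails the CSWP.

Under PFA, no such example has countable tightness. Indeed, Theorem
\ref{thm-main} then shows that every finite product of countably tight
compacta with the CSWP has the CSWP. We have not decided whether this holds
in ZFC.

Finally, \cite{HK1} asks whether the disjoint sum of two spaces with the
CSWP has the CSWP. We do not settle this in general, but the answer is
positive when one summand is totally disconnected, even if the two overlap.

\begin{proposition}
Let $X=H\cup K$, where $H,K$ are compact and have the CSWP, and $H$ is
totally disconnected. Then $X$ has the CSWP.
\end{proposition}
\begin{proof}
If not, take $\AA$ and $F$ as in F3, and let $E=\Sh(F)\in\PPP(\AA)$. If $E$
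met $X\setminus K$, then Lemma \ref{lemma-local} would give a member of
$\PPP(\AA)$ inside $H$, contrary to Lemma \ref{lemma-basic}(4). So
$E\subseteq K$, and $\AA_E=C(E)$. Then $F\subseteq\MM(\AA_E)=E$, so
$\AA_F=C(F)$, contradicting the choice of $F$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDH} A. Bella, A. Dow, and R. Hern\'andez-Guti\'errez,
Pseudoradial spaces and copies of $\omega_1+1$, arXiv:1904.04416.

\bibitem{BI} E. Bishop, A generalization of the Stone-Weierstrass theorem,
\emph{Pacific J. Math.} 11 (1961) 777--783.

\bibitem{BO} J. Bourgain, Some remarks on compact sets of first Baire class,
\emph{Bull. Soc. Math. Belg.} 30 (1978) 3--10.

\bibitem{FE} V. V. Fedorchuk, Fully closed mappings and the consistency of
some theorems of general topology with the axioms of set theory,
\emph{Math. USSR Sbornik} 28 (1976) 1--26.

\bibitem{GAM} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

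\bibitem{HK1} J. E. Hart and K. Kunen, Complex function algebras and
removable spaces, arXiv:math/0311392.

\bibitem{HK2} J. E. Hart and K. Kunen, Inverse limits and function algebras,
arXiv:math/0504214.

\bibitem{HK3} J. E. Hart and K. Kunen, First countable continua and proper
forcing, arXiv:math/0608035.

\bibitem{HL} H. Helson and D. Lowdenslager, Prediction theory and Fourier
series in several variables, \emph{Acta Math.} 99 (1958) 165--202.

\bibitem{HS} K. Hoffman and I. M. Singer, Maximal algebras of continuous
functions, \emph{Acta Math.} 103 (1960) 217--241.

\bibitem{KU1} K. Kunen, The complex Stone-Weierstrass property,
\emph{Fund. Math.} 182 (2004) 151--167.

\bibitem{KU2} K. Kunen, Ordered spaces, metric preimages, and function
algebras, arXiv:math/0512553.

\bibitem{NA} I. Namioka, Radon--Nikod\'ym compact spaces and
fragmentability, \emph{Mathematika} 34 (1987) 258--281.

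\bibitem{RO} H. Rossi, The local maximum modulus principle,
\emph{Ann. of Math.} 72 (1960) 1--11.

\bibitem{RUD1} W. Rudin, Subalgebras of spaces of continuous functions,
\emph{Proc. Amer. Math. Soc.} 7 (1956) 825--830.

\bibitem{RUD2} W. Rudin, Continuous functions on compact spaces without
perfect subsets, \emph{Proc. Amer. Math. Soc.} 8 (1957) 39--42.

\bibitem{TO} S. Todor\v cevi\'c, Compact subsets of the first Baire class,
\emph{J. Amer. Math. Soc.} 12 (1999) 1179--1212.
\end{thebibliography}

\end{document}
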